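# Fractal local smoothing without radial symmetry: sharp estimates below the critical exponent, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltran, Roos, Rutar and Seeger proved a sharp local smoothing estimate for radial waves with times restricted to a set $E\subset[1,2]$, and conjectured it for all data. We remove the radial hypothesis in a range of exponents reaching below $2d/(d-1)$. In the plane the range is $p\ge 2+4\gamma/(1+\gamma)$, where $\gamma$ is the quasi-Assouad dimension of $E$. We also show that the full conjecture is false for every $d\ge2$ and every $2<p<2d/(d-1)$.

## 1. Results

Let $d\ge2$, $n=d-1$, $s_p=n(\frac12-\frac1p)$ and $p_c=2d/(d-1)$. Let $P_j=\varphi(2^{-j}|D|)$, where $\varphi\in C_c^\infty((\frac14,4))$ and $\varphi(1)=1$. For nonempty $E\subset[1,2]$, let $\sigma_E(p,q)$ be the infimum of the $s$ such that
$$\Big(\sum_{t\in E_j}\|e^{it\sqrt{-\Delta}}P_jf\|_q^q\Big)^{1/q}\le C_s2^{js}\|f\|_p$$
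for all $j\ge1$, all maximal $2^{-j}$-separated sets $E_j\subset E$, and **all** $f\in L^p(\mathbb R^d)$.

Write $\mathcal N(E,\delta)$ for the covering number, and put
$$\nu_E^\sharp(\alpha)=\limsup_{\delta\to0}\frac{\log\sup_{\delta\le|I|\le1}|I|^{-\alpha}\mathcal N(E\cap I,\delta)}{\log(1/\delta)}.$$
If $\gamma=\dim_{\rm qA}E$, then $\nu_E^\sharp(\alpha)=\alpha$ for $\alpha\ge\gamma$ [BRRS, Corollary 1.3]. In particular
$$\mathcal N(E\cap I,\delta)\lesssim_\varepsilon\delta^{-\varepsilon}(|I|/\delta)^\gamma,\qquad \delta\le|I|\le1.\tag{1.1}$$

### Previous results

The main theorem of [BRRS] says that for radial data and $p=q\ge2$ the best exponent is $\frac1p\nu_E^\sharp(ps_p)$. The authors conjectured that
$$\sigma_E(p,p)=\tfrac1p\nu_E^\sharp(ps_p).\tag{C}$$
More generally [BRRS, Conjecture 1.6], they conjectured that for $1<p\le q<\infty$ and $q>p'$,
$$\sigma_E(p,q)=\tfrac{d+1}2\big(\tfrac1p-\tfrac1q\big)+\tfrac1q\nu_E^\sharp(\alpha_{p,q}),\qquad \alpha_{p,q}=\tfrac{nq}2\big(1-\tfrac1p-\tfrac1q\big).\tag{C$'$}$$
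They proved the lower bounds in both statements. The known upper bounds are as follows.

* (C′) holds for $p=2$ [BRRS]; see also Wheeler [Wh]. Lee, Roncal, Zhang and Zhao [LRZZ] obtained further sharp estimates with $p<q$.
* For $p\ge p_c$, (C) follows from Sogge's local smoothing conjecture. That was proved for $d=2$ in [GWZ], for $p\ge2(d+1)/(d-1)$ in [BD], and in general in the recent preprints [OAI].
* For $2<p<p_c$, I know of no bound for general $E$ beyond interpolation between $2$ and $p_c$. This never gives (C) when $0<\gamma<1$. See [RS] for a survey and [Sch] for related weighted decoupling.

### New results

**Theorem 1.** Let $E\subset[1,2]$, $\gamma=\dim_{\rm qA}E$, and
$$p_*=2+\frac{4\gamma}{1+\gamma}\quad(d=2),\qquad p_*=2+\frac{4\gamma}{d-1}\quad(d\ge3).$$
Then $\sigma_E(p,p)=\frac1p\nu_E^\sharp(ps_p)=s_p$ for $p_*\le p<\infty$.

So the main theorem of [BRRS] holds in this range without radial symmetry. We have $p_*<p_c$ for every $\gamma<1$ when $d=2$, and for $\gamma<1/2$ when $d\ge3$.

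**Theorem 2.** For every $0<\beta<1$ there is a compact $E\subset[1,2]$ with $\dim_{\rm M}E=\dim_{\rm qA}E=\beta$ and $\nu_E^\sharp(\alpha)=\max(\alpha,\beta)$ such that, for $d\ge2$, $2\le p\le4$ and $p\le q<\infty$,
$$\sigma_E(p,q)\ge\frac\beta q+\frac{d+1}4\Big(\frac1p-\frac1q\Big)+\frac{(d-1)(1-\beta)}4\Big(\frac12-\frac1q\Big).$$

Taking $\beta=\alpha_{p,q}$ gives the following. (The condition $\alpha_{p,q}<1$ forces $p<p_c\le4$.)

**Corollary 3.** Conjecture (C) is false for every $d\ge2$ and every $2<p<p_c$. Conjecture (C′) is false whenever $2\le p\le q$, $0<\alpha_{p,q}<1$ and
$$(d-1)(1-\alpha_{p,q})\big(\tfrac12-\tfrac1q\big)>(d+1)\big(\tfrac1p-\tfrac1q\big).$$

Together with [GWZ, OAI], this shows that (C) holds for all $E$ exactly when $p=2$ or $p\ge p_c$.

The results leave a gap. For $0<\gamma<1$, consider the least $p$ such that $\sigma_E(p,p)=s_p$ for all $E$ of quasi-Assouad dimension $\gamma$. We show that it lies between $2+\frac{8\gamma}{(d-1)(3+\gamma)}$ and $p_*$, but we do not determine it. For $d=2$, the exponent $p_*$ is optimal for the class of conic phases that our proof treats (Remark 5). The sets in Theorem 2 have Assouad dimension one, so they do not address the variants in [Wh, LRZZ] formulated with the Assouad dimension.

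The proofs use neither decoupling nor [OAI]. The only deep input is the two-ends Furstenberg theorem of Wang and Wu [WW], which is needed only for Theorem 1 with $d=2$.

Several ideas are borrowed. The induction between local averages and wave envelopes is modelled on [GWZ]. We also use high–low arguments as in [GSW], the broad–narrow argument of [BG], and Wolff's two-ends reduction. The counterexample is a many-scale Talbot effect. It was suggested by Orponen and Ren's observation [OR] that extremal examples in projection theory can be almost Ahlfors regular.

## 2. Proof of Theorem 2

The notation in this section is local. For a large integer $m$ put
$$k=m^2,\quad N=2^m,\quad R=N^k,\quad A=2^{\lceil(1-\beta)m/2\rceil},\quad B=N/A^2,\quad M=A^k,\quad \epsilon=k^{-3}.$$
Then $N^\beta/4\le B\le N^\beta$ and $M=R^{(1-\beta)/2+o(1)}$. Both $N^m$ and $\epsilon^{-k}$ are $R^{o(1)}$.

### Resonance

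With nonnegative integer digits, define
$$\Xi=\Big\{\sum_{i=0}^{k-1}a_iA^{-1}N^{-i}:a_i<\epsilon A\Big\},\qquad \mathcal T=\Big\{\sum_{i=-k}^{k-m-1}b_iA^2N^i:b_i<\epsilon B\Big\},$$
$$Y=[0,\epsilon]+\Big\{\sum_{i=0}^{k-1}c_iAN^i:c_i<\epsilon AB\Big\}.$$
We have $\Xi\subset[0,2\epsilon]$, $\mathcal T\subset[0,2^{-m^2}R]$ and $Y\subset[0,R]$. Different digits give different sums, so
$$\#\Xi=MR^{-o(1)},\qquad \#\mathcal T=R^{2\beta-o(1)},\qquad |Y|=R^{1-o(1)}/M.$$

Expand $y\xi+\tau\xi^2$ for $y\in Y$, $\tau\in\mathcal T$, $\xi\in\Xi$. Apart from an $O(\epsilon)$ term, the terms are $c_ia_{i'}N^{i-i'}$ and $b_ia_{i'}a_{i''}N^{i-i'-i''}$. Those with a nonnegative power of $N$ are integers. Since $A^2B=N$, the others sum to at most $k^2\epsilon^2+2k^3\epsilon^3$. As $y,\tau\le R$, it follows that
$$y\eta+\tau\eta^2\in\mathbb Z+O(\epsilon)\qquad\text{if }y\in Y,\ \tau\in\mathcal T,\ \operatorname{dist}(\eta,\Xi)\le\epsilon/R.\tag{2.1}$$

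### A time without concentration

Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with integral one. Write $e(z)=e^{2\pi iz}$ and set
$$g(\eta)=\sum_{\xi\in\Xi}\frac R\epsilon\chi\Big(\frac{R(\eta-\xi)}\epsilon\Big),\qquad v(y,\tau)=\int g(\eta)e(y\eta+\tau\eta^2)\,d\eta.$$
Then $\|g\|_\infty\lesssim R/\epsilon$. An interval of length $N^{-i}$, $0\le i\le k$, has $g$-mass $O(A^{k-i})$, because it leaves $O(1)$ choices for the first $i$ digits.

Integrate $|v|^4$ against $\psi(\tau/R)$, where $\psi\ge1_{[-2,2]}$ is Schwartz with Fourier support in $[-1,1]$. If $\eta_1+\eta_2=\eta_3+\eta_4$, then
$$\eta_1^2+\eta_2^2-\eta_3^2-\eta_4^2=2(\eta_3-\eta_1)(\eta_4-\eta_1).$$
Therefore
$$\int_{-2R}^{2R}\|v(\cdot,\tau)\|_4^4\,d\tau\lesssim R\|g\|_\infty\iiint_{|\eta_3-\eta_1||\eta_4-\eta_1|\le1/R}g(\eta_1)g(\eta_3)g(\eta_4).$$
At each point of this region there is $0\le i<k$ with $|\eta_3-\eta_1|\le N^{-i}$ and $|\eta_4-\eta_1|\le N^{-(k-1-i)}$. So the triple integral is $O(kA^{2k+1})$, and the right side is at most $R^{2+o(1)}M^2$.

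By averaging, there is $t_m\in[1+2^{-m^2},1+2^{1-m^2}]$ with $\|v(\cdot,-Rt_m)\|_4^4\le R^{1+o(1)}M^2$. Also $\|v(\cdot,\tau)\|_2^2=\|g\|_2^2\le R^{1+o(1)}M$. Hence
$$\|v(\cdot,-Rt_m)\|_p\le R^{1/p+o(1)}M^{1/2},\qquad 2\le p\le4.\tag{2.2}$$

### The set

Put $E^m=t_m+R^{-1}\mathcal T$ and $E=\{1\}\cup\bigcup_{m\ge m_0}E^m$.

For integers $b\le a$, the part of $\mathcal T$ in an interval of length $N^a$ is covered by $O(B^{a-b})$ intervals of length $N^b$. Thus $\mathcal N(E^m\cap I,\delta)\lesssim4^m(|I|/\delta)^\beta$ whenever $\delta\le|I|$. The blocks with $2^{-m^2}\le\delta$ lie in $[1,1+3\delta]$. Summing over the remaining blocks gives
$$\mathcal N(E\cap I,\delta)\lesssim4^{\sqrt{\log_2(1/\delta)}}(|I|/\delta)^\beta .$$
Conversely, $E^m$ is $R^{-2}$-separated and has $R^{2\beta-o(1)}$ points. Hence $\dim_{\rm M}E=\dim_{\rm qA}E=\beta$ and $\nu_E^\sharp(\alpha)=\max(\alpha,\beta)$.

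### The data

Let $\lambda=2^j=R^2$, and choose $E_j\supset E^m$. Put $L=(4\pi\lambda R)^{1/2}$ and $W=(R/\lambda)^{(d+1)/2}$. For $\eta\in\mathbb R^n$ and $\zeta\in\mathbb R$ write $\xi=(L\eta,\lambda+\lambda\zeta/R)$, and define
$$f(x)=\iint e^{ix\cdot\xi}\,\epsilon^{-1}\chi(\zeta/\epsilon)\prod_{i=1}^n g(\eta_i)e(-Rt_m\eta_i^2)\,d\eta\,d\zeta .$$
This is a tensor product, so (2.2) gives $\|f\|_p\le R^{o(1)}W^{1/p}M^{n/2}$.

On the support of the integrand, $\varphi(|\xi|/\lambda)=1+o(1)$ and
$$|\xi|-\xi_d=\frac{2\pi R|\eta|^2}{1+\zeta/R}+O\Big(\frac{R^2|\eta|^4}{\lambda}\Big)=2\pi R|\eta|^2+O(\epsilon).\tag{2.3}$$
Let $t=t_m+\tau/R\in E^m$. Suppose that $|x_d+t|\le R/\lambda$ and that $y_i:=Lx_i/2\pi\in Y$ for $1\le i\le n$. The phase in the integral for $e^{it\sqrt{-\Delta}}P_jf(x)$ is
$$\lambda(x_d+t)+2\pi\sum_{i=1}^n(y_i\eta_i+\tau\eta_i^2)+O(\epsilon).$$
By (2.1), $|e^{it\sqrt{-\Delta}}P_jf(x)|\ge\frac12(\#\Xi)^n$. These points $x$ form a set of measure $R^{-o(1)}WM^{-n}$. Consequently
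$$\frac{\big(\sum_{t\in E_j}\|e^{it\sqrt{-\Delta}}P_jf\|_q^q\big)^{1/q}}{\|f\|_p}\ge\lambda^{\beta/q-o(1)}\,W^{\frac1q-\frac1p}M^{n(\frac12-\frac1q)}.\tag{2.4}$$
Since $W=\lambda^{-(d+1)/4}$ and $M=\lambda^{(1-\beta)/4+o(1)}$, Theorem 2 follows. ∎

## 3. Setup for Theorem 1

From now on $0<\gamma\le1$, $p=p_*$, $r=p/2\in(1,2]$ and $\alpha=ps_p=n(r-1)$. Thus $\alpha=2\gamma$ if $d\ge3$. If $d=2$, then
$$\alpha=\frac{2\gamma}{1+\gamma},\qquad c:=\alpha-\gamma=\gamma(1-\alpha)=\frac{\alpha(1-\gamma)}2.\tag{3.1}$$
The letter $c$ is reserved for this number.

**Phases.** Let $\mathcal H$ be the class of smooth real functions $h$ on $\{\omega\in\mathbb R^n:|\omega|\le2\}$ with
$$h(0)=0,\quad\nabla h(0)=0,\quad\nabla^2h\ge C_0^{-1}I,\quad|\partial^\mu h|\le C_{|\mu|}\ \ (|\mu|\ge2).$$
The constants are fixed so that $\sqrt{1+|\omega|^2}-1$ and $|\omega|^2/2$ belong to $\mathcal H$. All estimates below are uniform in $h\in\mathcal H$. Put
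$$\phi(\xi)=\xi_dh(\xi'/\xi_d),\qquad\Gamma_a=\{\xi:|\xi'|\le a\xi_d,\ 8^{-a}\le\xi_d\le8^a\}.$$
We take $f$ Schwartz with $\operatorname{supp}\hat f\subset\Gamma_1$, and write $u(t)=e^{it\phi(D)}f$. Fix a smooth cutoff $\Psi$ equal to one on $\Gamma_1$ and supported in $\Gamma_2$.

The group velocity is
$$V(\omega)=-\nabla\phi(\omega,1)=\big(-\nabla h(\omega),\ \omega\cdot\nabla h(\omega)-h(\omega)\big).$$
The map $\nabla h$ is bi-Lipschitz. Up to a reflection, $V$ parametrizes the graph of the Legendre transform of $h$, which has nonvanishing Gaussian curvature.

**Times.** Fix $C_*\ge1$. Call $F$ *$(\varrho,H)$-admissible* if it is a $\varrho$-separated subset of $[-H\varrho,H\varrho]$ and
$$\mathcal N(F\cap I,\varrho')\le C_*(|I|/\varrho')^\gamma\qquad(\varrho\le\varrho'\le|I|).$$

**Proposition 4.** For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $\lambda\ge2$ and all $(1,\lambda)$-admissible $F$,
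$$\sum_{t\in F}\|u(t)\|_p^p\le C_\varepsilon C_*^{C_\varepsilon}\lambda^{ps_p+\varepsilon}\|f\|_p^p.$$

*Deduction of Theorem 1.* By (1.1), $2^jE_j$ is $(1,2^{j+1})$-admissible with $C_*\lesssim_{\varepsilon'}2^{j\varepsilon'}$, for any $\varepsilon'>0$. Rescale to unit frequency, split into finitely many sectors, and rotate. Replacing the phase $|\xi|$ by $|\xi|-\xi_d$ only translates the solution. So Proposition 4 gives the upper bound at $p_*$. If $\gamma=0$, then $p_*=2$ and this bound follows from Plancherel's theorem and (1.1).

Interpolation with the fixed-time $L^\infty$ bound $O(2^{jn/2})$ gives the upper bound for all larger $p$. The lower bound is in [BRRS]. Finally, $ps_p\ge\gamma$ gives $\nu_E^\sharp(ps_p)=ps_p$. ∎

**Remark 5.** For $d=2$ and $0<\gamma<1$, Proposition 4 fails for every $2\le p<p_*$. Indeed, for $h=\omega^2/2$ the quartic error in (2.3) is absent. We may therefore run Section 2 with $\beta=\gamma$ and $\lambda=R$, using only the digits $i\ge0$ in $\mathcal T$. Then (2.4) forces $s_p\ge\gamma/p+(1-\gamma)s_p/2$, that is, $p\ge p_*$.

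In the rest of the paper, $X\lessapprox Y$ means $X\le C_\varepsilon C_*^C\lambda^\varepsilon Y$ for every $\varepsilon>0$, with $C$ independent of $\varepsilon$.

### Local averages

For a nonnegative function or measure $G$ and a parallelepiped $B$ centred at the origin, put
$$[G]_B=\big\||B|^{-1}1_B*G\big\|_r^r.$$
Write $[G]_{\varrho,\Lambda}$ when $B=[-\varrho,\varrho]^n\times[-\Lambda,\Lambda]$, and $[G]_\varrho$ when $B$ is the cube of half-side $\varrho$. Call a kernel $k$ *adapted to $B$* if $|k(x)|\lesssim|B|^{-1}(1+\|x\|_B)^{-d-1}$, where $\|\cdot\|_B$ is the norm with unit ball $B$. Covering by translates and Young's inequality give
$$[G]_{B'}\lesssim[G]_B\lesssim(|B'|/|B|)^r[G]_{B'}\quad\text{if }B\subset CB',\tag{3.2}$$
and $\|k*G\|_r^r\lesssim[G]_B$ if $k$ is adapted to $B$.

Let $w_\varrho(x)=\varrho^{-d}(1+|x/\varrho|^2)^{-d}$. Then $\|w_\varrho*G\|_r^r\sim[G]_\varrho$. Also $[w_\varrho*G]_B\sim[G]_B$ if $B$ contains a ball of radius $\sim\varrho$.

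For $1\le\varrho\le\Lambda$ and $H\ge1$, let $\mathcal A(\varrho,\Lambda,H)$ be the least constant such that
$$\sum_{t\in F}[|u(t)|^2]_{\varrho,\Lambda}\le\mathcal A(\varrho,\Lambda,H)\,H^\alpha\|f\|_p^p$$
for all $h$, all $f$, and all $(\varrho,H)$-admissible $F$.

### Sectors

For dyadic $\kappa\le1/2$, let $\Theta_\kappa$ be a maximal $\kappa/2$-separated subset of the closed unit ball of $\mathbb R^n$. Take a partition of unity $(\chi_\tau)_{\tau\in\Theta_\kappa}$ on that ball, with $\operatorname{supp}\chi_\tau\subset B(\tau,\kappa)$ and $|\partial^\mu\chi_\tau|\lesssim\kappa^{-|\mu|}$. Define $f_\tau$ and $u_\tau$ by applying the multiplier $\chi_\tau(\xi'/\xi_d)$. For $\kappa=1$, set $\Theta_1=\{0\}$ and $u_0=u$.

The multipliers $\Psi\chi_\tau$ have bounded overlap, and their kernels are bounded in $L^1$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_\tau\|f_\tau\|_p^p\lesssim\|f\|_p^p$.

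**Lemma 6 (rescaling).** Let $1\le T\le H$, let $\varrho'=T\kappa^2\varrho\in[1,\Lambda']$, and let $F'$ be $(T\varrho,H/T)$-admissible. Put
$$U_\tau=\{x:|x'|_\infty\le T\kappa\varrho,\ |x_d+\tau\cdot x'|\le\Lambda'\}.$$
Then
$$\sum_{\tau\in\Theta_\kappa}\sum_{t\in F'}[|u_\tau(t)|^2]_{U_\tau}\lesssim T^{-\alpha}\mathcal A(\varrho',\Lambda',H/T)\,H^\alpha\|f\|_p^p.$$

*Proof.* Let $Lx=(\kappa x',x_d+\tau\cdot x')$ and write $f_\tau=\tilde f\circ L$. Then $\tilde f$ has Fourier support in $\Gamma_1$, and
$$\tilde h(\omega)=\kappa^{-2}\big(h(\tau+\kappa\omega)-h(\tau)-\kappa\nabla h(\tau)\cdot\omega\big)$$
belongs to $\mathcal H$. The corresponding solution satisfies $u_\tau(x,t)=\tilde u(Lx+tb,\kappa^2t)$ for some vector $b$. The map $L$ sends $U_\tau$ to the $(\varrho',\Lambda')$ box, and $\kappa^2F'$ is $(\varrho',H/T)$-admissible. Apply the definition of $\mathcal A$, note that the Jacobians cancel, and sum in $\tau$. ∎

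### Local orthogonality

Suppose that $\sum_i|\partial^\mu m_i|^2\lesssim\varrho^{2|\mu|}$ for $|\mu|\le d$. Then, pointwise,
$$\sum_iw_\varrho*|m_i(D)g|^2\lesssim w_\varrho*|g|^2,\qquad w_\varrho*\Big|\sum_im_i(D)g_i\Big|^2\lesssim\sum_iw_\varrho*|g_i|^2.\tag{3.3}$$
To see this, reduce to $\varrho=1$ and $x=0$. The inequalities then state the boundedness of multiplication operators between $H^{-d}$ and $\ell^2(H^{-d})$ on the Fourier side. These follow by duality from the Leibniz rule in $H^d$.

Apply (3.2), and then (3.3) at scale $H\varrho$ to the multiplier $\Psi e^{it\phi}$. This gives the crude bound
$$\mathcal A(\varrho,\Lambda,H)\lesssim H^{2d+1}.\tag{3.4}$$

**Lemma 7.** Let $T\in[2,\varrho]$ be dyadic and $|t-t_0|\le T\varrho$. For $\theta\in\Theta_{1/T}$ put
$$G_\theta=w_\varrho*|u_\theta(t_0)|^2,\qquad G_\theta^t(x)=G_\theta(x-(t-t_0)V(\theta)).$$
Then
$$w_\varrho*|u(t)|^2\lesssim\sum_\theta G_\theta^t.\tag{3.5}$$
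If $\kappa\in[1/T,1]$ is dyadic and $S\subset\mathbb R^n$ has diameter $O(\kappa)$, then
$$\sum_{\theta\in S}G_\theta^t\lesssim\sum_{\tau\in\Theta_\kappa,\ \operatorname{dist}(\tau,S)\le2\kappa}w_\varrho*|u_\tau(t)|^2.\tag{3.6}$$

*Proof.* On a fixed enlargement of the sector $\theta$, the phase $(t-t_0)(\phi(\xi)+V(\theta)\cdot\xi)$ has gradient $O(\varrho)$. Its higher derivatives are $O(T\varrho)=O(\varrho^2)$. So (3.3), applied forwards and backwards in time, gives $G_\theta^t\sim w_\varrho*|u_\theta(t)|^2$.

Both claims now follow from (3.3) for the sector cutoffs. For (3.6), note that when $\theta\in S$, $u_\theta$ is the $\theta$-piece of the sum of the $O(1)$ indicated functions $u_\tau$. ∎

## 4. Two transport estimates

Let $\nu$ be a finite measure on $\mathbb R^m\times\Omega$, in one of two settings.

* **(a)** For $d\ge3$: $m=d$, $\Omega$ is the closed unit ball of $\mathbb R^n$, $\pi_t(x,\omega)=x+tV(\omega)$, and $\vartheta=0$.
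* **(b)** For $d=2$: $m=1$, $\Omega$ is a fixed bounded interval, $\pi_t(x,v)=x+tv$, and $\vartheta\in[-c,c]$ is fixed.

Let $\mathcal D_\kappa$ denote the dyadic cubes of side $\kappa$, and put $W_\kappa(\nu)=\kappa^{m(1-r)}\sum_{P\in\mathcal D_\kappa}\nu(P)^r$.

**Proposition 8.** Let $\delta\in[1/\lambda,1/2]$ be dyadic and let $F$ be $(\delta,1/\delta)$-admissible. In both settings,
$$\sum_{t\in F}[\pi_t\nu]_\delta\lessapprox\delta^{-\alpha}\sum_{\kappa\in[\delta,1]\text{ dyadic}}(\kappa^2/\delta)^\vartheta W_\kappa(\nu).$$

### Common reduction

By bounded overlap we may assume that $\nu$ lives on one unit dyadic cube. Let $P_\kappa(z)\in\mathcal D_\kappa$ be the cube containing $z$, and put
$$\mathcal M(z)=\max_\kappa\,(\kappa^2/\delta)^{\vartheta/(r-1)}\kappa^{-m}\nu(P_\kappa(z)).$$
Then $\int\mathcal M^{r-1}d\nu\le\sum_\kappa(\kappa^2/\delta)^\vartheta W_\kappa(\nu)$, and $\delta^C\le\mathcal M/\|\nu\|\le\delta^{-C}$ on that cube.

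Split $\nu$ into $O(\log(1/\delta))$ pieces according to the dyadic size of $\mathcal M$, and divide each piece by that size. It then suffices to prove $\sum_t[\pi_t\nu]_\delta\lessapprox\delta^{-\alpha}\|\nu\|$ under the hypothesis
$$\nu(P)\le\kappa^m(\kappa^2/\delta)^{-\vartheta/(r-1)}\qquad(P\in\mathcal D_\kappa,\ \delta\le\kappa\le1).\tag{4.1}$$

We have
$$[\pi_t\nu]_\delta\sim\sum_{Q\in\mathcal D_\delta}\big(\pi_t\nu(Q)/|Q|\big)^{r-1}\pi_t\nu(Q).$$
Cubes with density $\pi_t\nu(Q)/|Q|<1$ contribute at most $\#F\,\|\nu\|\lessapprox\delta^{-\gamma}\|\nu\|$, which is acceptable since $\gamma\le\alpha$. All densities are at most $\delta^{-C}$.

Fix a dyadic $M\ge1$, and let $A_t$ be the union of the cubes with density in $[M,2M)$. Put $\mu_t=\pi_t\nu(A_t)\sim M|A_t|$ and $\mathcal I=\sum_{t\in F}\mu_t$. We may assume $\mathcal I>0$. It remains to prove
$$M^{r-1}\mathcal I\lessapprox\delta^{-\alpha}\|\nu\|.\tag{4.2}$$

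### Proof in setting (a)

Let $t,t'\in F$, $\sigma=\max(|t-t'|,\delta)$, $A=A_t$ and $B=A_{t'}$. We claim that
$$\nu(\pi_t^{-1}A\cap\pi_{t'}^{-1}B)\lessapprox(\sigma\delta)^{-n/2}(|A||B|)^{1/2}.\tag{4.3}$$

Let $Q,Q'\in\mathcal D_\kappa$ with $\delta\le\kappa\le\min(\sigma,1)$. On $\pi_t^{-1}Q\cap\pi_{t'}^{-1}Q'$ the variable $\omega$ lies in a ball of radius $O(\kappa/\sigma)$. This set is therefore covered by $O(\sigma^{-n})$ cubes of side $\kappa$, and
$$\nu(\pi_t^{-1}Q\cap\pi_{t'}^{-1}Q')\lesssim\kappa^d\sigma^{-n}.\tag{4.4}$$
This proves (4.3) when $t=t'$. Assume now that $t\ne t'$.

*Choice of scale.* Fix $\varepsilon>0$. Choose a set $\mathcal K$ of $O(1/\varepsilon)$ dyadic scales in $[\delta,\min(\sigma,1)]$, containing $\delta$ and a scale $\sim\sigma$, with consecutive ratios $O(\delta^{-\varepsilon})$.

Classify the points of $A$ by the dyadic sizes of the densities of $A$ in the $\kappa$-cubes containing them, for $\kappa\in\mathcal K$. There are $(\log(2/\delta))^{O(1/\varepsilon)}$ classes. Do the same for $B$. It suffices to treat one pair of classes $A',B'$, with densities in $[a_\kappa,2a_\kappa)$ and $[b_\kappa,2b_\kappa)$ respectively. Here $a_\delta=b_\delta=1$.

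Choose $\kappa\in\mathcal K$ maximizing $\kappa^na_\kappa b_\kappa$. Let $A^*$ and $B^*$ be the unions of the $\kappa$-cubes meeting $A'$ and $B'$. Then $|A^*|\le|A|/a_\kappa$. For $\kappa'\in\mathcal K$ with $\kappa'\ge\kappa$, the density of $A^*$ in any $\kappa'$-cube is at most $2a_{\kappa'}/a_\kappa$.

Let $\mathsf g_\kappa$ be the Gaussian with Fourier transform $e^{-\kappa^2|\xi|^2}$. The last two facts give
$$\|\mathsf g_{\kappa'}*1_{A^*}\|_2^2\lesssim a_{\kappa'}a_\kappa^{-2}|A|,\tag{4.5}$$
and the same holds for $B^*$.

*Fourier estimate.* Let $\Sigma$ be the image under $(t'-t)V$ of a fixed smooth nonnegative density that is supported in $|\omega|<2$ and equals one for $|\omega|\le3/2$. By stationary phase, $|\hat\Sigma(\xi)|\lesssim(1+\sigma|\xi|)^{-n/2}$.

If the set in (4.4) is nonempty, then $\Sigma*\mathsf g_\kappa*\mathsf g_\kappa\gtrsim(\kappa/\sigma)^n\kappa^{-d}$ on $Q'-Q$. Summing (4.4) therefore gives
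$$\nu(\pi_t^{-1}A'\cap\pi_{t'}^{-1}B')\lesssim\kappa^{-n}\langle\Sigma*\mathsf g_\kappa*1_{A^*},\mathsf g_\kappa*1_{B^*}\rangle.$$
Moreover,
$$(1+\sigma|\xi|)^{-n/2}e^{-2\kappa^2|\xi|^2}\lesssim\delta^{-n\varepsilon/2}\sum_{\kappa'\in\mathcal K,\ \kappa'\ge\kappa}(\kappa'/\sigma)^{n/2}e^{-2\kappa'^2|\xi|^2}.$$
To check this, use $\kappa'=\kappa$ if $\kappa|\xi|\ge1$, and otherwise the largest $\kappa'$ with $\kappa'|\xi|\le1$.

By Plancherel, Cauchy–Schwarz and (4.5), the measure in question is at most a constant times
$$\delta^{-n\varepsilon/2}\sigma^{-n/2}(|A||B|)^{1/2}\sum_{\kappa'\ge\kappa}\frac{(\kappa'^na_{\kappa'}b_{\kappa'})^{1/2}}{\kappa^na_\kappa b_\kappa}.$$
By the choice of $\kappa$, each summand is at most $(\kappa^na_\kappa b_\kappa)^{-1/2}\le\delta^{-n/2}$. This proves (4.3).

*Conclusion.* The left side of (4.3) is also at most $(\mu_t\mu_{t'})^{1/2}$. Take the geometric mean of the two bounds, with weight $r-1=2\gamma/n\le1$ on (4.3). By Cauchy–Schwarz,
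$$\mathcal I^2\le\|\nu\|\sum_{t,t'}\nu(\pi_t^{-1}A_t\cap\pi_{t'}^{-1}A_{t'})\lessapprox\|\nu\|M^{1-r}\sum_{t,t'}(\sigma\delta)^{-\gamma}(\mu_t\mu_{t'})^{1/2}.$$
Admissibility gives $\sum_{t'}\sigma^{-\gamma}\lessapprox\delta^{-\gamma}$ for each $t$. By Schur's test the last double sum is $\lessapprox\delta^{-2\gamma}\mathcal I$. This is (4.2). ∎

### Proof in setting (b)

We use the following result, which rests on the Furstenberg set theorem of Orponen–Shmerkin and Ren–Wang.

**Theorem** (Wang–Wu [WW, Theorem 1.5], with $\varepsilon_1=\varepsilon$ and $\varepsilon_2=\varepsilon^2$). *Let $0<s<2$ and $0<\varepsilon,\Delta<1$. Let $\mathcal L$ be a $\Delta$-separated set of lines in the plane, with at most $C(\kappa/\Delta)^s$ members in each $\kappa$-ball of the parameter plane, for $\Delta\le\kappa\le1$. For $\ell\in\mathcal L$, let $Y(\ell)$ be a union of $\Delta$-discs in $N_\Delta(\ell)\cap B(0,1)$ such that:*

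* *$|Y(\ell)|\ge\mu\Delta$;*
* *every $\Delta\times\Delta^\varepsilon$ subtube contains at most a fraction $C\Delta^{\varepsilon^2}$ of $Y(\ell)$;*
* *$|Y(\ell)\cap B(x,\kappa)|\le G\Delta^2(\kappa/\Delta)^{\min(s,2-s)}$ for all $x$ and $\Delta\le\kappa\le1$.*

*Then*
$$\Big|\bigcup_\ell Y(\ell)\Big|\gtrsim_{s,\varepsilon,C}\Delta^{2\varepsilon}G^{-1/2}\mu^{1/2}\Delta^{(s-1)/2}\sum_\ell|Y(\ell)|.$$

Put $s=1-2\vartheta/\alpha$. By (3.1), $\gamma\le s\le2-\gamma$.

*Two-ends reduction.* Let $F_z=\{t\in F:\pi_tz\in A_t\}$, so that $\mathcal I=\int\#F_z\,d\nu(z)$. Choose a dyadic interval $I_z$, with $\delta\le|I_z|\le1$, maximizing $|I|^{-\varepsilon}\#(F_z\cap I)$. Then $\#(F_z\cap I_z)\gtrsim\delta^\varepsilon\#F_z$. By pigeonholing, there are $\sigma$, $L\ge1$ and a set $Z$ such that
$$|I_z|=\sigma\ \text{ and }\ \#(F_z\cap I_z)\sim L\ \text{ on }Z,\qquad L\nu(Z)\gtrsim_\varepsilon\delta^{2\varepsilon}\mathcal I.\tag{4.6}$$
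Put $\Delta=\delta/\sigma$. Admissibility gives $L\lesssim C_*\Delta^{-\gamma}$.

*Selection of lines.* For $I,J\in\mathcal D_\sigma$ with left endpoints $t_I,x_J$, let
$$Z_{I,J}=\{z\in Z:I_z=I,\ \pi_{t_I}z\in J\}.$$
These sets partition $Z$. Rescale $I\times J$ to the unit square. The line $z=(x,v)$ acquires the parameters $((\pi_{t_I}z-x_J)/\sigma,\,v)$.

A $\kappa$-square in the new parameters, $\Delta\le\kappa\le1$, is covered in the old parameters by $O(\sigma^{-1/2})$ squares of side $\kappa\sigma^{1/2}\in[\delta,1]$. By (4.1) its mass is at most a constant times
$$\kappa(\kappa^2/\Delta)^{-\vartheta/\alpha}=(\kappa/\Delta)^s\Delta^{(1+s)/2}.$$

Choose a maximal subset $\mathcal L$ of the rescaled $Z_{I,J}$ with at most $(\kappa/\Delta)^s$ points in each dyadic $\kappa$-square, $\Delta\le\kappa\le1$. By maximality, every point of $Z_{I,J}$ lies in such a square containing at least $\frac12(\kappa/\Delta)^s$ points of $\mathcal L$. Summing over the maximal squares of this kind gives
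$$\#\mathcal L\gtrsim\Delta^{-(1+s)/2}\nu(Z_{I,J}).\tag{4.7}$$
After passing to a fixed proportion of $\mathcal L$, we may assume that it is $\Delta$-separated.

*Incidences.* Shade $z\in\mathcal L$ by the $\Delta$-discs centred at the rescaled points $(t,\pi_tz)$, $t\in F_z\cap I$. The first hypothesis holds with $\mu\sim L\Delta$. The second holds by the maximality of $I_z$. The third holds with $G\lesssim C_*$, because $\min(s,2-s)\ge\gamma$. A fixed dilation places the configuration in the unit disc, and when $\Delta\sim1$ the conclusion of the theorem is trivial.

Consider the pairs $(t,Q)$ where $t\in F\cap I$ and $Q\subset A_t$ is a $\delta$-interval within $O(\sigma)$ of $J$. By the theorem and (4.7), their number is at least a constant times
$$\delta^{2\varepsilon}C_*^{-1/2}L^{3/2}\Delta^{s/2}\#\mathcal L\gtrsim\delta^{2\varepsilon}C_*^{-1/2}L^{3/2}\Delta^{-1/2}\nu(Z_{I,J}).$$
The total number of pairs $(t,Q)$ with $Q\subset A_t$ is $\sim\mathcal I/(M\delta)$, and each is counted for $O(1)$ choices of $(I,J)$. Summing over $(I,J)$ and using (4.6) gives
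$$M\delta\lesssim_\varepsilon\delta^{-4\varepsilon}(C_*\Delta/L)^{1/2}.$$
Also $\mathcal I\lesssim_\varepsilon\delta^{-2\varepsilon}L\|\nu\|$ by (4.6). Hence
$$(M\delta)^\alpha\mathcal I\lesssim_\varepsilon\delta^{-6\varepsilon}(C_*\Delta)^{\alpha/2}L^{1-\alpha/2}\|\nu\|\lesssim C_*\delta^{-6\varepsilon}\Delta^{\alpha/2-\gamma(1-\alpha/2)}\|\nu\|.$$
The exponent of $\Delta$ is zero by (3.1). Since $r-1=\alpha$, this proves (4.2). ∎

## 5. Recursive inequalities

**Lemma 9.** Let $1\le\varrho\le\Lambda$, and let $T$ be dyadic with $2\le T\le H\le\lambda$. Maxima are over $X\in[1/T,T]$.

For $d\ge3$:

**(A)** If $T\le\varrho$, then $\mathcal A(\varrho,\Lambda,H)\lessapprox\max_X\mathcal A(X\varrho,\max(\Lambda,X\varrho),H/T)$.

**(B)** If $T\varrho\le\Lambda$, then $\mathcal A(\varrho,\Lambda,H)\lessapprox\varrho^\alpha\mathcal A(T\varrho,\Lambda,H/T)$.

For $d=2$, where in (D) and (E) the numbers $T_1,T_2\ge2$ are dyadic with $T_1^2\le T$ and $100T_2\le T_1$:

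**(C)** If $T\le\varrho\le\Lambda/T$ and $|\vartheta|\le c$, then $\mathcal A(\varrho,\Lambda,H)\lessapprox_\vartheta\max_XX^\vartheta\mathcal A(X\varrho,\Lambda,H/T)$.

**(D)** If $T\varrho\le\Lambda$, then
$$\mathcal A(\varrho,\Lambda,H)\lessapprox\varrho^C\mathcal A(\varrho,\Lambda,H/T_1^2)+(\varrho T_1)^CT^c\mathcal A(T\varrho,\Lambda,H/T).$$

**(E)** If $T\le\varrho$ and $\Lambda\le T_2\varrho$, then
$$\mathcal A(\varrho,\Lambda,H)\lessapprox T_2^{-c}\mathcal A(T_2\varrho,T_2\varrho,H/T_2)+T_2^C\mathcal A(\varrho,\Lambda,H/T_1^2)+T_1^CT^c\mathcal A(\varrho/T,\Lambda,H/T).$$

The exponents $C$ are absolute.

*Proof.* Let $F$ be $(\varrho,H)$-admissible, and normalize $H^\alpha\|f\|_p^p=1$. Choose a maximal $T\varrho$-separated set $F'\subset F$. Partition $F$ into sets $F(t_0)\subset[t_0-T\varrho,t_0+T\varrho]$, $t_0\in F'$.

List $F$ in increasing order and take residue classes of the indices. This shows that, for any $T'\ge1$,
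$$F\text{ is a union of }O(C_*T'^\gamma)\text{ sets that are }T'\varrho\text{-separated}.\tag{5.1}$$

**Proof of (A) and (C).** Take $G_\theta$ from Lemma 7. Let $\tilde G_\theta$ be its average in $x_d$ over centred intervals of length $C\Lambda$, with $C$ a large constant. We apply Proposition 8 with $\delta=1/T$, after dilating space and time by $T\varrho$.

For (A), we use $\nu=\sum_\theta\tilde G_\theta\,dx\otimes\delta_\theta$. By (3.5), $[|u(t)|^2]_{\varrho,\Lambda}\lesssim[\pi_{t-t_0}\nu]_\varrho$.

For (C), the vertical displacement $(t-t_0)V_2(\theta)$ is $O(\Lambda)$, so it is absorbed by the average. Thus (3.5) gives
$$[|u(t)|^2]_{\varrho,\Lambda}\lesssim\int[\pi_{t-t_0}\nu_{x_2}]_\varrho\,dx_2,\qquad \nu_{x_2}=\sum_\theta\tilde G_\theta(x_1,x_2)\,dx_1\otimes\delta_{V_1(\theta)}.$$
We apply the proposition for each $x_2$ and integrate. Recall that $V_1=-h'$ is bi-Lipschitz.

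In both cases, (3.6) at time $t_0$ then yields
$$\sum_{t\in F(t_0)}[|u(t)|^2]_{\varrho,\Lambda}\lessapprox T^\alpha\sum_{1/T\le\kappa\le1}(T\kappa^2)^\vartheta\sum_{\tau\in\Theta_\kappa}[|u_\tau(t_0)|^2]_{T\kappa\varrho,\ \max(\Lambda,T\kappa\varrho)}.$$
A fixed multiple of the last box contains the box $U_\tau$ of Lemma 6 with $\Lambda'=\max(\Lambda,T\kappa^2\varrho)$. Use (3.2), sum over $t_0\in F'$, and apply Lemma 6. This gives the claims with $X=T\kappa^2$.

**Localization for (B) and (D).** Put $\ell=T\varrho\le\Lambda$ and $g=u(t_0)$. Tile $\mathbb R^d$ by boxes $Q=Q'\times J$, where $Q'$ is an $\ell$-cube in $\mathbb R^n$ and $|J|=\Lambda$. Let $g_Q=1_{CQ}g$. By Jensen's inequality in $x'$,
$$[|u(t)|^2]_{\varrho,\Lambda}\lesssim\Lambda^{1-r}\sum_Q\int_{Q'}\|u(x',\cdot,t)\|_{L^2(J)}^p\,dx'.\tag{5.2}$$
Since $|Q|=\ell^n\Lambda$ and $\alpha=n(r-1)$, we also have
$$\Lambda^{1-r}\sum_Q\|g_Q\|_2^p\lesssim\ell^\alpha[|g|^2]_{\ell,\Lambda}.\tag{5.3}$$

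Let $\mathcal U_t=e^{i(t-t_0)\phi(D)}\Psi(D)$. For $t\in F(t_0)$, its kernel is $O_N(|x|^{-N})$ on $|x|\ge C\ell$. The same holds after inserting a sector cutoff of aperture $1/T_1$, since $T_1\le\ell^{1/2}$.

So on $Q$, replacing $g$ by $g_Q$ changes $u(t)$, or $u_\tau(t)$, by an error whose square is $O(\ell^{-2}w_\ell*|g|^2)$. Summed over the $O(\ell)$ times in $F(t_0)$, such an error contributes $O([|g|^2]_{\ell,\Lambda})$ to the right side of (5.2).

**Proof of (B).** We use the standard $TT^*$ argument, as in [BRRS]. Fix $\xi_d$ and regard $\mathcal U_t$ as an operator on $\mathbb R^n$. Stationary phase and interpolation give
$$\|\mathcal U_t\mathcal U_{t'}^*\|_{p'\to p}\lesssim(1+|t-t'|)^{-\gamma/r}.$$
Since $\sum_{t'\in F(t_0)}(1+|t-t'|)^{-\gamma}\lessapprox1$, Young's inequality for kernels shows that this matrix maps $\ell^{p'}$ to $\ell^p$ with norm $\lessapprox1$. Plancherel in $x_d$ and Minkowski's inequality now give
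$$\sum_{t\in F(t_0)}\|\mathcal U_tg_Q\|_{L^p_{x'}L^2_{x_d}}^p\lessapprox\|g_Q\|_2^p.$$
Combine this with (5.2), (5.3) and Lemma 6 for $\kappa=1$.

**Proof of (D).** For $\tau\in\Theta_{1/T_1}$, let $v_\tau$ be the $\tau$-piece of $\mathcal U_tg_Q$. For nonnegative numbers $b_\tau$, comparison with the largest one gives
$$\Big(\sum_\tau b_\tau\Big)^p\lesssim\sum_\tau b_\tau^p+T_1^C\sum_{|\tau-\tau'|\ge10/T_1}(b_\tau b_{\tau'})^r.$$
Use this in (5.2) with $b_\tau=\|v_\tau(x_1,\cdot,t)\|_{L^2(J)}$. In the first sum, change $v_\tau$ back to $u_\tau$. The localization errors total $O(T_1^C[|g|^2]_{\ell,\Lambda})$, which is absorbed by the second term of (D).

*The first sum.* We have $|u_\tau|^2\lesssim k_\tau*|u_\tau|^2$, with $k_\tau\ge0$ rapidly decaying and adapted to $\{|x_1|\le T_1,\ |x_2+\tau x_1|\le1\}$. So the contribution is at most a constant times
$$\sum_{t\in F}\sum_\tau[|u_\tau(t)|^2]_{T_1,\Lambda}\lesssim\varrho^r\sum_{t\in F}\sum_\tau[|u_\tau(t)|^2]_{T_1\varrho,\Lambda}.$$
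Apply (5.1) with $T'=T_1^2$, and Lemma 6 with time ratio $T_1^2$ and $\kappa=1/T_1$. The boxes are comparable because $T_1\varrho\le\Lambda$. The result is
$$\lessapprox\varrho^rT_1^{2\gamma-2\alpha}\mathcal A(\varrho,\Lambda,H/T_1^2),$$
which is bounded by the first term of (D).

*The second sum.* Enlarge $J$ to $\mathbb R$ in the definition of $b_\tau$. We claim that
$$\sum_{t\in F(t_0)}\int b_\tau b_{\tau'}\,dx_1\lessapprox T^\gamma\|g_Q\|_2^2,\qquad \sum_{t\in F(t_0)}\int(b_\tau b_{\tau'})^2\,dx_1\lesssim T_1\|g_Q\|_2^4.$$
The first bound is Cauchy–Schwarz and Plancherel.

For the second, use Plancherel in $x_2$ in each factor, and fix the two frequencies $\xi_2,\tilde\xi_2$. On the product of the two frequency intervals, the map
$$(\xi_1,\tilde\xi_1)\mapsto\big(\xi_1+\tilde\xi_1,\ \phi(\xi)+\phi(\tilde\xi)\big)$$
has Jacobian $|h'(\xi_1/\xi_2)-h'(\tilde\xi_1/\tilde\xi_2)|\gtrsim1/T_1$. It is injective, by monotonicity along the lines $\xi_1+\tilde\xi_1=\text{const}$. Plancherel in $(x_1,t)$ gives the bound with an integral in $t$. The product has bounded time frequency, so the integral controls the sum over $1$-separated times. Integrating in $\xi_2,\tilde\xi_2$ proves the claim.

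By Hölder's inequality and $\gamma(2-r)=c$,
$$\sum_{t\in F(t_0)}\int(b_\tau b_{\tau'})^r\,dx_1\lessapprox T_1T^c\|g_Q\|_2^p.$$
Now (5.3) and Lemma 6 with $\kappa=1$ give the second term of (D).

**Proof of (E).** Choose a Schwartz function $\psi\ge1_{[-1,1]^2}$ with Fourier support in the unit disc. By (3.2) and (3.5),
$$[|u(t)|^2]_{\varrho,\Lambda}\lesssim\Big\|\hat\psi(\varrho D)\sum_\theta G_\theta^t\Big\|_r^r .$$
Group the $\theta$ into dyadic intervals $S$ of length $1/T_1$ and centre $\omega_S$. Put $G_S^t=\sum_{\theta\in S}G_\theta^t$.

Let $\chi$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. When acting on $G_S^t$, split $\hat\psi(\zeta)=m^0+m_S^1+m_S^2$, where
$$m^0=\hat\psi(\zeta)\chi(T_2|\zeta|),\qquad m_S^1=\hat\psi(\zeta)\big(1-\chi(T_2|\zeta|)\big)\chi\big(T_1(\zeta_1-\omega_S\zeta_2)/2\big).$$
All three multipliers have kernels bounded in $L^1$.

*Low frequencies.* The kernel of $m^0(\varrho D)$ is adapted to a square of side $T_2\varrho$. By (3.6) with $\kappa=1$, this part contributes $O(\sum_{t\in F}[|u(t)|^2]_{T_2\varrho})$. By (5.1) and Lemma 6, this is
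$$\lessapprox T_2^{\gamma-\alpha}\mathcal A(T_2\varrho,T_2\varrho,H/T_2),$$
which is the first term of (E).

*Frequencies nearly parallel to the sector.* On the support of $m_S^1$ we have $|\zeta_2|\gtrsim1/T_2$, and hence $|\omega_S-\zeta_1/\zeta_2|\lesssim T_2/T_1$. These supports therefore overlap $O(T_2)$ times.

Take slightly larger cutoffs $\tilde m_S$ of the same form, equal to one on these supports. The operator $(g_S)\mapsto\sum_S\tilde m_S(\varrho D)g_S$ has norm $O(1)$ from $\ell^1L^1$ to $L^1$, and norm $O(T_2^{1/2})$ from $\ell^2L^2$ to $L^2$. By interpolation,
$$\Big\|\sum_Sm_S^1(\varrho D)G_S^t\Big\|_r^r\lesssim T_2\sum_S\|m_S^1(\varrho D)G_S^t\|_r^r.$$

The factor $1-\chi(T_2|\zeta|)$ is a bounded $L^r$ multiplier. The rest of $m_S^1(\varrho D)$ has a kernel adapted to $\{|x_1|\le T_1\varrho,\ |x_2+\omega_Sx_1|\le\varrho\}$. Apply (3.6) with $\kappa=1/T_1$, and enlarge the thickness of this box from $\varrho$ to $\Lambda$, at a cost $T_2^r$. Then (5.1) and Lemma 6, with time ratio $T_1^2$, bound this part by
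$$T_2^CT_1^{2\gamma-2\alpha}\mathcal A(\varrho,\Lambda,H/T_1^2),$$
up to a factor $\lessapprox1$. This is at most the second term of (E).

*Transverse frequencies.* We have $V'(\omega)=-h''(\omega)(1,-\omega)$. On the support of $m_S^2$, $|\zeta_1-\omega\zeta_2|\ge1/T_1$ for all $\omega\in S$. So the bounded numbers $\zeta\cdot V(\theta)$, $\theta\in S$, are $\gtrsim(T_1T)^{-1}$-separated. The numbers $(t-t_0)/\varrho$ are $1$-separated in $[-T,T]$. Hence we have the large sieve inequality
$$\sum_{t\in F(t_0)}\Big|\sum_{\theta\in S}a_\theta e^{-i(t-t_0)\zeta\cdot V(\theta)/\varrho}\Big|^2\lesssim T_1T\sum_\theta|a_\theta|^2 .$$
It follows from Sobolev's inequality on unit intervals and almost orthogonality on an interval of length $\sim T_1T$.

Consider the linear map $(G_\theta)_{\theta\in S}\mapsto(m_S^2(\varrho D)G_S^t)_{t\in F(t_0)}$. By Plancherel it has norm $O((T_1T)^{1/2})$ on $\ell^2L^2$. Its norm on $\ell^1L^1$ is $O(\#F(t_0))\lessapprox T^\gamma$. Interpolating, and then using the triangle inequality in $S$,
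$$\sum_{t\in F(t_0)}\Big\|\sum_Sm_S^2(\varrho D)G_S^t\Big\|_r^r\lessapprox T_1^CT^{\alpha+c}\sum_\theta\|G_\theta\|_r^r.$$
Finally,
$$\|G_\theta\|_r^r\sim[|u_\theta(t_0)|^2]_\varrho\lesssim T_2^r[|u_\theta(t_0)|^2]_{\varrho,\Lambda}.$$
Lemma 6 with $\kappa=1/T$ gives the third term of (E). ∎

## 6. Proof of Proposition 4

In the plane, (D) and (E) move $\varrho$ away from the ends of $[1,\Lambda]$, at a cost $T^c$. The freedom to choose $\vartheta$ in (C) recovers this cost whenever $\varrho$ moves back. We keep track of this with a weight.

Fix a small $\eta$ with $1/\eta\in\mathbb N$, and put
$$K=\lambda^\eta,\qquad K_1=\lambda^{\eta^2},\qquad K_2=\lambda^{\eta^3}.$$
After increasing $\lambda$ by a factor $O_\eta(1)$, we may assume that $K_2\ge100$ is a power of two.

Define $\Upsilon$ on $[0,\infty)$ by $\Upsilon(0)=0$ and $\Upsilon'(x)=\min(1,(2-x)_+)$. Write $\varrho=K^a$ and $\Lambda/\varrho=K^b$. Set
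$$\Phi(\varrho,\Lambda)=K^{c(\Upsilon(a)+\Upsilon(b))}\quad(d=2),\qquad\Phi=1\quad(d\ge3).$$
Then $1\le\Phi\le K^3$. Let
$$\mathcal B(H)=\sup\{\Phi(\varrho,\Lambda)\mathcal A(\varrho,\Lambda,H):1\le\varrho\le\Lambda,\ \Lambda\ge K^4\}.$$
We claim that, with $C$ independent of $\eta$,
$$\mathcal B(H)\lessapprox_\eta\max_{T\in\{K_2,K_1,K_1^2,K\}}T^{C\eta}\mathcal B(H/T)\qquad(K\le H\le\lambda).\tag{6.1}$$
No step in Lemma 9 decreases $\Lambda$, so the condition $\Lambda\ge K^4$ is preserved.

For $d\ge3$, use (A) with $T=K_1$ if $\varrho\ge K_1$. Otherwise use (B) with $T=K$, noting that $\varrho^\alpha\le K^{2\eta}$.

For $d=2$ we have $a+b\ge4$, and there are three cases.

1. **$a,b\ge\eta^2$.** Use (C) with $T=K_2$. Choose $\vartheta$ in the finite set $c\eta\mathbb Z\cap[-c,c]$, within $c\eta$ of $c(\Upsilon'(a)-\Upsilon'(b))$. Write $X=K^x$, so that $|x|\le\eta^2$. Since $\Upsilon'$ is Lipschitz,
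$$c\big(\Upsilon(a+x)+\Upsilon(b-x)-\Upsilon(a)-\Upsilon(b)\big)=\vartheta x+O(\eta^3).$$
Therefore $X^\vartheta\Phi(\varrho,\Lambda)\le K_2^{C\eta}\Phi(X\varrho,\Lambda)$.

2. **$a<\eta^2$.** Then $b\ge3$. Use (D) with $(T,T_1)=(K,K_1)$. The first term costs at most $K_2^C=K_1^{C\eta}$. In the second, $(\varrho K_1)^C\le K^{2C\eta}$. Moreover $\Upsilon(b-1)=\Upsilon(b)$ and $\Upsilon(a+1)\ge1$, so
$$K^c\Phi(\varrho,\Lambda)\le K_2\,\Phi(K\varrho,\Lambda).$$

3. **$b<\eta^2$.** Then $a\ge3$. Use (E) with $(T,T_1,T_2)=(K,K_1,K_2)$. The middle term costs $K_1^{C\eta}$, and the factor $K_1^C$ in the last term equals $K^{C\eta}$. For the first and last terms we have
$$K_2^{-c}\Phi(\varrho,\Lambda)\le\Phi(K_2\varrho,K_2\varrho),\qquad K^c\Phi(\varrho,\Lambda)\le K_2\,\Phi(\varrho/K,\Lambda).$$

This proves (6.1).

Iterate (6.1) from $H=\lambda$ until $1\le H<K$. There are at most $\eta^{-3}$ steps, and the product of the factors $T^{C\eta}$ is at most $\lambda^{C\eta}$. At the end, (3.4) gives $\mathcal B(H)\lesssim K^{2d+4}$. Taking $\varepsilon=\eta^4$ in each use of $\lessapprox$, we obtain
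$$\mathcal B(\lambda)\le C_\eta C_*^{C\eta^{-3}}\lambda^{C\eta}.$$

Since $u(t)$ has bounded frequency, $|u(t)|^2\lesssim w_1*|u(t)|^2$. By (3.2),
$$\sum_{t\in F}\|u(t)\|_p^p\lesssim K^{4r}\sum_{t\in F}[|u(t)|^2]_{1,K^4}\le C_\eta C_*^{C\eta^{-3}}\lambda^{\alpha+C\eta}\|f\|_p^p.$$
As $\eta$ is arbitrary, this proves Proposition 4, and with it Theorem 1. ∎
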